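\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GSp}{GSp}\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Vol}{Vol}
\def\A{\mathbb A}\def\C{\mathbb C}\def\Q{\mathbb Q}\def\R{\mathbb R}
\def\Z{\mathbb Z}\def\T{\mathbb T}\def\KK{\mathbf K}\def\JJ{\mathsf J}
\def\B{\mathcal B}\def\E{\mathcal E}\def\HH{\mathcal H}\def\K{\mathcal K}
\def\ms{\mathfrak s}\def\mc{\mathfrak c}\def\mm{\mathfrak m}
\def\back{\backslash}\def\eps{\epsilon}\def\ST{\mu_{\mathrm{ST}}}

\title[Satake parameters of cusp forms of arbitrary level]{The weighted vertical Sato--Tate law for cusp forms of arbitrary level on $\GSp_4$}
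\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a weighted Sato--Tate law, with a power saving, for Maa{\ss} cusp forms on $\GSp_4$ of arbitrary level. Comtat obtained the law for squarefree levels and for groups containing the Borel congruence subgroup, and we remove both hypotheses. For the paramodular group our exponent is best possible. For open product subgroups of $\GSp_4(\hat\Z)$ with surjective multiplier we only require the total weight to tend to infinity. The main step is a bound for the continuous spectrum that involves no double cosets and is uniform in the depth of the subgroup.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
At almost every prime, an automorphic representation determines a conjugacy class in the dual group, its Satake parameter. Little can be proved about a single one of these classes. Trace formulae, however, describe how they are distributed when the prime is fixed and the representation runs through a family. Here we count representations with the weights that come from formulae of Petersson and Kuznetsov type.

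Weighted equidistribution is known for $\GL_2$ in the level aspect \cite{KL1}, for $\GL_3$ in the eigenvalue aspect \cite{BBR}, and for holomorphic Siegel modular forms \cite{KST,D,KL2}. For Maa{\ss} forms on $\GSp_4$, the Kuznetsov formula in the eigenvalue aspect is developed in \cite{CLM}, and the level aspect was taken up by Comtat \cite{Com}. He proved the Sato--Tate law for the \emph{whole} spectrum under a mild condition on the level subgroup. To pass to cusp forms he assumed in addition that the level is squarefree and that the subgroup contains a conjugate of the Borel congruence subgroup. He asked whether squarefreeness can be dropped. We show that neither extra hypothesis is needed.

Let $G=\GSp_4$, with centre $Z$ and maximal unipotent subgroup $U$. Fix a prime $p$, a positive diagonal matrix $t\in G(\R)$ and a Paley--Wiener function $h$ as in \S\ref{sec3}. For a compact open subgroup $K=\prod_qK_q$ and a central character $\omega$, put
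\[
w_K(\pi)=h(\nu_\pi)\sum_\varphi|W(\varphi)(t)|^2,\qquad
S_K(g)=\sum_{\pi\text{ cuspidal}}w_K(\pi)\,g(s(\pi_p)).
\]
Here $\nu_\pi$ is the spectral parameter, $\varphi$ runs over an orthonormal basis of $\pi^{K_\infty K}$, $W(\varphi)$ is the Whittaker coefficient, and $s(\pi_p)$ is the Satake parameter, normalised to lie in $\Sp_4(\C)$. A \emph{polynomial} $g$ is a linear combination of characters of $\Sp_4(\C)$. The size of the family is measured by
\[
V(K)=\Vol(U\cap ZK)/\Vol(Z\back ZK).
\]
We always suppose that $K$ is compatible with $\omega$ and with the Whittaker character (see \S\ref{sec3}), since otherwise all weights vanish. The constant $c(h,t)>0$ is defined in \eqref{cht}.

\begin{theorem}\label{ThmA}
Let $K$ satisfy Assumption~\ref{A1} at a level $N$ prime to $p$. For instance, $K$ may be the principal, Borel, Siegel, Klingen or paramodular subgroup of any such level. Then for every polynomial $g$, as $N\to\infty$,
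\[
S_K(g)=c(h,t)V(K)\Bigl(\int g\,d\ST+O(N^{-1/2+\eps})\Bigr).
\]
If $K$ is contained in the paramodular group of level $N$, the error term is $O(N^{-1+\eps})$. For the paramodular group itself the exponent $1$ cannot be increased.
\end{theorem}

For subgroups of $G(\hat\Z)$ no congruence condition is needed.

\begin{theorem}\label{ThmB}
Let $K=\prod_qK_q\subset G(\hat\Z)$ be any open subgroup with surjective multiplier and with $K_p=G(\Z_p)$. Then for every polynomial $g$,
\[
S_K(g)=c(h,t)V(K)\Bigl(\int g\,d\ST+O\bigl(V(K)^{-1/400}\bigr)\Bigr).
\]
\end{theorem}

The implied constants depend only on $p,h,t,g,\eps$, and they are ineffective. In both cases it follows that $S_K(g)/S_K(1)\to\int g\,d\ST$ for every continuous $g$, as $N\to\infty$ or $V(K)\to\infty$ respectively.

\begin{remark}
(1) Theorem~\ref{ThmA} is uniform in $\omega$, so it can be summed over central characters. It then covers every family of \cite[Theorem~3.1]{Com}, where $K_q=G(\Z_q)$ for $q\nmid N$ is implicit.

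(2) In Theorem~\ref{ThmB} the condition $V(K)\to\infty$ is necessary, provided that $\omega=1$ and some cusp form of level one has positive weight. Indeed, that form has at least the same weight for every $K$, while $S_K(1)\ll V(K)$. So bounded $V(K)$ produces an atom.

(3) We do not know the best exponent under Assumption~\ref{A1} alone. For the squarefree families that it treats, the proof in \cite{Com} saves at least $N^{-1+\eps}$. For the Siegel subgroup of squarefree level this is more than we obtain.
\end{remark}

The geometric side of the Kuznetsov formula is easy in these problems, and the difficulty is the continuous spectrum. In \cite{Com} it is bounded by listing the double cosets $P\back G/K$ and evaluating one integral for each. We keep the global framework of that paper but evaluate no ramified integral. Instead we estimate the local Bessel distribution of an induced representation in two ways. A positivity argument shows that it is small at every representation. The Plancherel formula shows that it is small on average over inducing data of large conductor. A bound in a complex strip, independent of the depth of $K$, turns this average into a supremum. It also reaches the non-tempered representations allowed by the Kim--Sarnak bound. Balancing the two estimates saves the square root of the pointwise bound.

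Several ideas are borrowed. The positivity argument is a form of Bernstein's unfolding along the mirabolic subgroup, which appears for $\GSp_4$ in \cite{RS}. Integrating first over $[U,U]$ is taken from \cite[\S6.3]{SV}. We also use Herz's majorisation principle and the Wiener--Montgomery majorant principle. Theorem~\ref{ThmB} rests on the familiar quasirandomness of congruence quotients, and its formulation is modelled on the limit multiplicity theorem of Finis and Lapid \cite{FL}.

\section{Notations and preliminaries}
We use the coordinates of \cite{Com}. Thus $G=\{g:g^\top\JJ g=\mu(g)\JJ\}$ with $\JJ=\left[\begin{smallmatrix}&1_2\\-1_2&\end{smallmatrix}\right]$, and $B=AU$ is the Borel subgroup. The simple roots are $\alpha_1=(1,-1)$ and $\alpha_2=(0,2)$, and $\rho=(2,1)$. Write $x_1,x_2$ for the coordinates of $u\in U$ along the simple roots. With $\theta$ the standard additive character, set $\psi_\xi(u)=\theta(\xi_1x_1+\xi_2x_2)$ and $\psi=\psi_{(1,1)}$. The centre of $U$ is the root group $R$ of $(2,0)$.

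The Siegel and Klingen parabolic subgroups are $P_S$ and $P_K$. We write $P=MN_P$, and $\alpha_P$ is the simple root of $M$, so $\alpha_{P_S}=\alpha_1$ and $\alpha_{P_K}=\alpha_2$. Let $C$ be the lower left $2\times2$ block of $g$. The functions
\[
c_1(g)=C_{11}^2/\mu(g),\qquad c_2(g)=\det C/\mu(g)
\]
are invariant under $Z$ and $U\times U$. They are non-zero exactly on $P_K\JJ P_K$ and $P_S\JJ P_S$ respectively.

In local statements $q$ is a prime, $\KK=G(\Z_q)$, and groups of $\Z_q$-points have volume one. \emph{Local implied constants never depend on $q$ or $\omega$.} The paramodular group $\K(q^n)$ contains the Klingen congruence subgroup of level $q^n$, and $V(\K(q^n))=q^{3n}(1+q^{-2})$.

\subsection{Test functions}
For $g\in Ua\KK$ with $a\in A$, put $y_i(g)=|\alpha_i(a)|$. For $\nu\in\C^2$ put $|a|^{2\nu}=y_1^{2\nu_1}y_2^{\nu_1+\nu_2}$. Let $e(g)$ be the third row of $g$ and $e'(g)$ the exterior product of its last two rows. Then
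\begin{equation}\label{heights}
y_1^2y_2=|\mu(g)|\,\|e(g)\|^{-2},\qquad y_1y_2=|\mu(g)|\,\|e'(g)\|^{-1}.
\end{equation}
A \emph{test function} is a smooth $f$ on $G(\Q_q)$, compactly supported modulo $ZU$, with $f(zug)=\omega(z)\psi(u)f(g)$. Its norm is taken in $L^2(ZU\back G)$. We call $f$ \emph{high} if some right translate of $f$ is supported in $\{y_1^2y_2\ge1\}$ and some right translate is supported in $\{y_1y_2\ge1\}$. Let $f_{K_q}$ be the test function that is supported on $ZUK_q$ and equals $1$ on $K_q$. Then $f_K=\bigotimes f_{K_q}$ satisfies $\|f_K\|^2=V(K)^{-1}$.

\subsection{Induced representations}\label{induced}
Let $\sigma$ be a representation of $M$. If $P$ is maximal, write $\sigma=\tau\boxtimes\chi$ with $\tau$ on $\GL_2$. If $P=B$, write $\sigma=\chi_1\boxtimes\chi_2\boxtimes\chi$. In the standard parametrisation \cite{RS}, the central character of $\Ind\sigma$ and the parameter $r(\sigma)$ on the dual of $N_P$ are as follows.
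\[
\begin{array}{c|c|c}
P&\text{central character}&r(\sigma)\\\hline
P_S&\omega_\tau\chi^2&\tau\oplus\omega_\tau\\
P_K&\omega_\tau\chi&\Ad\tau\otimes\chi\\
B&\chi_1\chi_2\chi^2&\chi_1\oplus\chi_2\oplus\chi_1\chi_2\oplus\chi_1\chi_2^{-1}
\end{array}
\]
We call a local $\sigma$ \emph{allowed} if it is irreducible, unitary and generic, $\Ind\sigma$ has central character $\omega$, and $\tau$ is tempered or a complementary series of exponent at most $7/64$. By \cite{KS}, the local components of cuspidal data are allowed.

The tempered $\sigma$ fall into \emph{components} $\ms$, each parametrised by a compact torus $\T$. A component consists either of the unitary twists $\sigma|\cdot|^\nu$ of a square-integrable $\sigma$, or of the principal series of $M$ induced from $\lambda|\cdot|^\nu$, where $\lambda$ is a unitary character of $A$ and $\nu\in i\R^2$. A complementary series is induced from $\lambda|\cdot|^{s\alpha_P}$ with $\lambda\circ\alpha_P^\vee=1$ and $0<s\le7/64$. We attach it to the component of $\lambda$.

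Write $\mc$ for the conductor, and put $Q(\ms)=\mc(r(\sigma))$. Let $d(\ms)$ be the formal degree of $\tau$ if $\tau$ is square-integrable, $\mc(\lambda\circ\alpha_P^\vee)$ if $\tau$ is a principal series, and $1$ if $P=B$. We use the following standard facts about $\GL_2$ (see \cite{BH}).
\begin{enumerate}
\item[(F1)] One representation of $\GL_2(\Z_q)$ occurs in every $\tau$ belonging to $\ms$, has dimension $\ll d(\ms)$, and has level $\ll d(\ms)$ on $\SL_2(\Z_q)$. Also $\mc(\Ad\tau)\ll d(\ms)^3$.
\item[(F2)] There are $\ll q^{\lfloor n/2\rfloor}$ twist classes of supercuspidal $\tau$ with minimal conductor $q^n$, and their formal degrees are $\asymp q^{\lceil n/2\rceil}$.
\item[(F3)] If $\mc(\tau)$ and $\omega_\tau|_{\Z_q^\times}$ are fixed, the sum of $d(\ms)$ is $\ll\mc(\tau)$.
\end{enumerate}
For (F1) one takes the minimal type. For (F3) one applies the Plancherel formula of $\GL_2$ to the idempotent of $\Gamma_0(\mc(\tau))$ with character $\omega_\tau$.

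\subsection{Whittaker coefficients}
Let $\sigma$ be allowed and $\pi=\Ind\sigma$. Normalise the Whittaker functional of $\sigma$ by the Kirillov inner product, and let $W_v$ be the Jacquet integral of $v\in\pi$. By \cite[\S2]{LM},
\begin{equation}\label{stable}
|W_v(1)|^2=\int_{U'}\langle\pi(u)v,v\rangle\overline\psi(u)\,du
\end{equation}
for every sufficiently large compact open subgroup $U'\subset U$. Strictly, this holds up to a constant $\asymp1$ that comes from the choice of measures, and we suppress such constants. With $v$ running over an orthonormal basis, the Bessel distribution is
\[
\B_\sigma(f)=\sum_v|\langle W_v,f\rangle|^2=\sup_{\|v\|=1}|\langle W_v,f\rangle|^2 .
\]
It is invariant under right translation of $f$. The mass of $W_v$ on the layer $y=(y_1,y_2)$ containing $a$ is
\[
\mm_v(y)=|a|^{-2\rho}\int_\KK|W_v(ak)|^2\,dk.
\]
By Cauchy--Schwarz, $|\langle W_v,f\rangle|^2\le\|f\|^2\sum_y\mm_v(y)$, where the sum is over the layers that meet the support of $f$.

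\subsection{Miscellaneous lemmas}
\begin{lemma}\label{frames}
Suppose that $C_{11}$ and $\det C$ lie in $N\Z_q$ for all elements of $K_q$. Then $f_{K_q}$ is high, and a right translate of it is supported in $\{y_1^2y_2\ge|N|^{-1}\}$.
\end{lemma}
\begin{proof}
For $k,k'\in K_q$ the symplectic product of $e(k)$ and $e(k')$ is a unit times $C_{11}(kk'^{-1})$. So the vectors $e(k)$ span a lattice that is integral for the form $N^{-1}\JJ$. It lies in a self-dual lattice, which can be written $\Z_q^4g_0$ with $\mu(g_0)=N$. By \eqref{heights}, $y_1^2y_2\ge|N|^{-1}$ on $K_qg_0^{-1}$.

The vectors $e'(k)/\mu(k)$ are isotropic in the five-dimensional quadratic space on which $G/Z\simeq\mathrm{SO}_5$ acts. Their inner products $\pm c_2(kk'^{-1})$ are integral, so they lie in a maximal lattice. The standard lattice is maximal, and $\mathrm{SO}_5$ permutes the maximal lattices transitively. By \eqref{heights}, $y_1y_2\ge1$ on some right translate of $K_q$.
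\end{proof}

An irreducible representation of $\KK$ has \emph{level} $q^m$ if $m\ge0$ is minimal such that it is trivial on the principal congruence subgroup $\Gamma(q^m)$ of $\Sp_4(\Z_q)$. A vector has level $q^m$ if all of its $\KK$-types do.

\begin{lemma}\label{quasi}
If $\kappa$ has level $q^m$, then $\dim\kappa^{R(\Z_q)}\ll q^{-m/6}\dim\kappa$.
\end{lemma}
\begin{proof}
For $m=1$ this follows from Gluck's bound $|\chi(g)|\ll q^{-1/2}\chi(1)$, valid for non-linear irreducible characters $\chi$ and non-central elements $g$ of $\Sp_4(\mathbb F_q)$ \cite{Gl}.

Let $m\ge2$ and $n=\lfloor m/2\rfloor$. The group $\Gamma(q^{m-n})/\Gamma(q^m)\simeq\mathfrak{sp}_4(\Z/q^n)$ is abelian. It acts on $\kappa$ through a $\KK$-orbit of primitive linear forms $\ell$, all with the same multiplicity. The conjugates of a generator of the Lie algebra of $R$ are the unit multiples of the rank one elements $X_v$, with $v\in\Z_q^4$ primitive. So the proportion of $R(\Z_q)$-invariants is at most the probability that $\ell(X_v)\equiv0\bmod q^n$. The $X_v$ span $\mathfrak{sp}_4(\Z_q)$, so the quadratic form $\ell(X_v)$ takes a unit value. After a change of basis it is a unit times a monic quadratic in one of the variables. The probability is therefore $\ll q^{-n/2}\le q^{-m/6}$.
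\end{proof}

\section{Equidistribution over the whole spectrum}\label{sec3}
Let $\omega$ be a character of $\A^\times/\Q^\times\R^\times$. We assume throughout that $zu\mapsto\omega(z)\psi(u)$ is trivial on $K\cap ZU$. Our two hypotheses are the following.

\begin{assumption}\label{A1}
We have $p\nmid N$ and $K_q=G(\Z_q)$ for $q\nmid N$. For all elements of $K$, both $C_{11}$ and $\det C$ lie in $N\hat\Z$.
\end{assumption}
\begin{assumption}\label{A2}
We have $K\subset G(\hat\Z)$, $\mu(K)=\hat\Z^\times$ and $K_p=G(\Z_p)$.
\end{assumption}

Let $K_\infty=G(\R)\cap\mathrm O(4)$. Let $F_\infty\in C_c^\infty(Z(\R)\back G(\R))$ be bi-$K_\infty$-invariant, with spherical transform $h$. As in \cite[\S3]{Com}, we assume that $h\ge0$ on the spherical unitary dual and that
\begin{equation}\label{cht}
c(h,t)=\int_{U(\R)}F_\infty(t^{-1}ut)\psi(u)\,du>0.
\end{equation}
We obtain $s(\pi_p)$ by dividing the Satake parameter by a fixed square root of $\omega_p(p)$. The measure $\ST$ is the image of the Haar measure of $\mathrm{USp}(4)$. Let $\Pi$ be the whole spectrum with central character $\omega$.

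Under Assumption~\ref{A2} we decompose $f_K=\sum_{D\ge1}f_D$ according to the level $D=\prod q^{m_q}$. Each $f_D$ is a pure tensor. For $q\nmid D$ its factor at $q$ is right invariant under $\Sp_4(\Z_q)K_q=\KK$, so it is a multiple of $f_\KK$.

\begin{lemma}\label{escape}
Under Assumption~\ref{A2} we have $\sum_DD^{-1/33}\|f_D\|^2\ll V(K)^{-1/400}\|f_K\|^2$.
\end{lemma}
\begin{proof}
Put $V=V(K)$. On $G(\hat\Z)$, the function $|f_K|$ is the indicator of a set of measure $1/V$. Since $\mu(K)=\hat\Z^\times$, this set has density $1/V$ in every coset of $\Sp_4(\hat\Z)$. So the averages of $f_K$ over cosets of $\Gamma(D)$ are bounded by $D^{10}/V$. Hence $\|f_D\|^2\le D^{10}V^{-1}\|f_K\|^2$. Now split the sum at $D=V^{1/12}$.
\end{proof}

\begin{proposition}\label{whole}
Let $g$ be a polynomial. The difference
\[
\int_\Pi w_K(\pi)g(s(\pi_p))\,d\pi-c(h,t)V(K)\int g\,d\ST
\]
vanishes under Assumption~\ref{A1} once $N$ is large in terms of $p,h,t,g$. Under Assumption~\ref{A2} it is $O(V(K)^{1-1/400})$.
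\end{proposition}
\begin{proof}
The first statement is Comtat's \cite[\S3]{Com}, and we recall his argument. Let $g$ be the irreducible character that corresponds to a dominant $a\in A(\Q_p)$. Let $F_q$ be the idempotent supported on $ZK_q$ with $F_q(zk)=\overline\omega(z)F_q(1)$, and put $F=F_\infty\prod F_q$. Consider
\[
\iint_{(U(\Q)\back U(\A))^2}\ \sum_{\gamma\in Z(\Q)\back G(\Q)}F(t^{-1}u_1^{-1}\gamma u_2ta)\,\overline\psi(u_1)\psi(u_2)\,du_1\,du_2 .
\]
By the spectral expansion and the Casselman--Shalika formula, this is $\int_\Pi w_Kg\,d\pi$ times a constant of modulus $|a|^\rho$. The constant is $1$ when $a=1$. Among the Bruhat double cosets with $c_1=c_2=0$, only the identity supports $\psi$. It contributes $c(h,t)V(K)$ if $g=1$ and zero otherwise, and this is the main term.

Under Assumption~\ref{A1}, the rational numbers $c_i(\gamma)$ that occur are bounded in $\R$ and in $\Q_p$, and they lie in $N\Z_q$ for $q\ne p$. So they vanish for large $N$.

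Under Assumption~\ref{A2}, we integrate over the product of $U(\hat\Z)$ and a fixed compact subset of $U(\R)$. Then $\gamma$ ranges over a finite set independent of $K$. Fix $\gamma$ with $c_i(\gamma)\neq0$, and let $P$ be the corresponding maximal parabolic subgroup. The places $p$ and $\infty$ contribute $O(1)$. At $q\ne p$ we may write $\gamma\in Zk$ with $k\in\KK$. With $f=f_{K_q}$, the local integral has modulus
\[
\|f\|^{-4}\Bigl|\int_\KK f(kx)\overline{f(x)}\,dx\Bigr|.
\]
The function $f|_\KK$ is left invariant under $N_0=N_P(\Z_q)\supset R(\Z_q)$. Let $\kappa$ have level $q^m$, let $E$ be the projection onto $\kappa^{N_0}$, and let $v\in\kappa^{N_0}$. The function $x\mapsto\|E\kappa(x)v\|^2$ is constant on $P(\Z_q)kN_0$. Schur orthogonality and Lemma~\ref{quasi} give
\[
\Vol(P(\Z_q)kN_0)\,\|E\kappa(k)v\|^2\le\frac{\dim\kappa^{N_0}}{\dim\kappa}\|v\|^2\ll q^{-m/6}\|v\|^2 .
\]
The double coset is open, and for almost all $q$ it is the set $\{|c_i|=1\}$. So its volume is $\gg_\gamma1$. Thus $E\kappa(k)E$ has norm $\ll_\gamma q^{-m/12}$, and its norm is always at most $1$. Multiplying over $q$, we find that $\gamma$ contributes $\ll V(K)^2\sum_DD^{-1/13}\|f_D\|^2$. Lemma~\ref{escape} finishes the proof.
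\end{proof}

\section{The continuous spectrum}
Let $S$ be a finite set of primes. Let $f=\bigotimes f_q$ be a product of test functions with $f_q=f_\KK$ for $q\notin S$. Define
\[
\E(f)=\int_{\Pi_{\rm cont}}h(\nu_\pi)\sum_\varphi\Bigl|\int_{ZU\back G(\A_{\rm fin})}W(\varphi)(tx)\overline{f(x)}\,dx\Bigr|^2d\pi,
\]
where $\varphi$ runs over the Eisenstein series attached to an orthonormal basis of $K_\infty$-fixed vectors. This is a Hermitian form in $f$, invariant under right translation, and
\begin{equation}\label{cont}
\int_{\Pi_{\rm cont}}w_K(\pi)\,d\pi=V(K)\,\E(f_K)/\|f_K\|^2 .
\end{equation}
The key input is the following local statement, which we prove in Section~\ref{local}.

\begin{proposition}\label{key}
Fix $P$. Let $f$ be a high test function of norm one, and let $\beta(\ms)$ be the supremum of $\B_\sigma(f)$ over the allowed $\sigma$ attached to $\ms$. Suppose that $\beta(\ms)\le\eta\ll1$ for all $\ms$. Then for all small $\eps>0$,
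\[
\sum_\ms d(\ms)Q(\ms)^\eps\beta(\ms)\ll_\eps\eta^{1/2-10\eps}.
\]
Moreover $d(\ms)\ll Q(\ms)^2$ for every component.
\end{proposition}

\begin{proposition}\label{global}
Suppose that for each $q\in S$ the function $f_q$ is high, and that $\B_\sigma(f_q)\le\eta_q\|f_q\|^2$ for all $P$ and all allowed $\sigma$, with $\eta_q\ll1$. Then
\[
\E(f)\ll_{h,t,\eps}\|f\|^2\prod_{q\in S}C_\eps\,\eta_q^{1/2-\eps}.
\]
\end{proposition}
\begin{proof}
We may take $\|f_q\|=1$. Characters of $\GL_2$ are not generic, so only cuspidal data $\sigma$ contribute. We apply Shahidi's formula \cite[Theorem~7.1.2]{Sh2} and the Rankin--Selberg formula for the norm of a cusp form on $\GL_2$ \cite[\S4]{LM}. Up to a factor between $C^{-|S|-1}$ and $C^{|S|+1}$, the sum over $\varphi$ equals
\begin{equation}\label{factor}
\frac{\B_\infty(\nu_\pi)}{L(1,\Ad\tau)\,|L(1,r(\sigma))|^2}\prod_{q\in S}\B_{\sigma_q}(f_q).
\end{equation}
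Here $\sigma$ includes the unitary twist, and $L(1,\Ad\tau)$ is omitted when $P=B$. We have inserted the Euler factors at $S$, which are $\asymp1$ by \cite{KS}. The factor $\B_\infty(\nu)$ is the product of the spherical Jacquet integral at $t$ with parameter $\nu$ and the conjugate of the one with parameter $-\overline\nu$. It is polynomially bounded by \cite[Lemma~6.1]{Com}.

Fix components $\ms_q$ for $q\in S$, and put $Q=\prod Q(\ms_q)$ and $d=\prod d(\ms_q)$. By \cite{GJ}, the $L$-functions in \eqref{factor} are products of $L$-functions of unitary cuspidal representations of $\GL_n$ with $n\le3$. Each of these is $\gg_\eps\mathfrak C^{-\eps}$ at $s=1$, where $\mathfrak C$ is its analytic conductor. This is Siegel's theorem for $n=1$, and it follows from \cite{HR,Ba,Li} for $n=2,3$. See \cite{Th} for all $n$. By (F1) and the last assertion of Proposition~\ref{key}, the denominator in \eqref{factor} is $\gg_\eps C^{-|S|}(Q(1+|\nu_\pi|))^{-\eps}$.

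Next we count the data that belong to these components, up to twists by $|\cdot|^\nu$. The components determine the Dirichlet characters involved, which settles the case $P=B$. For maximal $P$, let $\kappa$ be the tensor product of the types in (F1). Its dimension and its level $D$ are at most $C^{|S|}d$. Distinct $\tau$ give orthogonal vector-valued Maa{\ss} cusp forms $\Phi$ for $\SL_2(\Z)$, with multiplier $\kappa^\vee$. Consider those with eigenvalue at most $T^2$, where $T\ge1$, and normalise them in $L^2$. The pre-trace inequality gives
\[
\sum_\Phi\|\Phi(x+iy)\|^2\ll T^2y\dim\kappa
\]
on the standard fundamental domain. Each $\Phi$ has period $D$ and mean zero in $x$. By Poincar\'e's inequality, at most half of its mass lies above the height $2DT$. Integrating up to that height bounds the number of forms by $O(T^2\dim\kappa\log(2DT))$.

Since $h$ decays rapidly, we obtain
\[
\E(f)\ll\sum_P\prod_{q\in S}\Bigl(C\sum_\ms d(\ms)Q(\ms)^\eps\beta_q(\ms)\Bigr).
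\]
Now apply Proposition~\ref{key}.
\end{proof}

\section{Equidistribution over the cuspidal spectrum}
The pointwise bounds that we need are also proved in Section~\ref{local}.

\begin{proposition}\label{point}
For every allowed $\sigma$ we have $\B_\sigma(f)\ll\eta\|f\|^2$, where
\begin{enumerate}
\item[(a)] $\eta=Y^{-1}$ if $f$ is supported in $\{y_1^2y_2\ge Y\}$;
\item[(b)] $\eta=q^{-m/16}$ if $f$ is supported in $ZU\KK$ and has level $q^m$;
\item[(c)] $\eta=q^{-2n}$ if $f$ is supported in $ZU\K(q^n)$.
\end{enumerate}
\end{proposition}

\subsection{The upper bounds}
The residual spectrum is not generic \cite[Remark~1.1]{Com}, and $g$ is bounded on the parameters of unitary representations. By Proposition~\ref{whole} and \eqref{cont}, it remains to bound $\E(f_K)/\|f_K\|^2$.

Under Assumption~\ref{A1}, take $S=\{q\mid N\}$. Lemma~\ref{frames} and Proposition~\ref{point}(a) allow $\eta_q\ll|N|_q$ in Proposition~\ref{global}. Since $C^{|S|}\ll N^\eps$, this gives $N^{-1/2+\eps}$. If $K$ lies in the paramodular group, part (c) allows $\eta_q\ll|N|_q^2$, and we get $N^{-1+\eps}$.

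Under Assumption~\ref{A2}, invariance gives $\E(f_K)=\sum_D\E(f_D)$. Take $S=\{q\mid D\}$. Propositions~\ref{point}(b) and~\ref{global} give $\E(f_D)\ll D^{-1/33}\|f_D\|^2$. Theorem~\ref{ThmB} now follows from Lemma~\ref{escape}.

The parameters of unitary representations form a compact set. On it the characters of $\Sp_4(\C)$ are real and separate conjugacy classes. So the Stone--Weierstrass theorem gives the assertion about continuous $g$.

\subsection{Optimality}
Let $N=q$ be a large prime, let $K$ be paramodular, and put $f=f_{K_q}/\|f_{K_q}\|$. A tempered generic representation with a $\K(q)$-fixed vector is either unramified or of type IIa \cite[Table~A.15]{RS}. The latter form two circles, induced from $P_S$ with $\tau$ an unramified twist of the Steinberg representation.

Consider the Plancherel formula \eqref{planch} below. By Proposition~\ref{point}(c), the unramified representations contribute $O(q^{-2})$. On the two circles the Plancherel density is $\ll q^2$. The circles are exchanged by the unramified quadratic twist, which fixes $f$. Hence the average of $\B_\sigma(f)$ over each circle is $\gg q^{-2}$.

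By the real Plancherel formula, $c(h,t)$ is the integral of $h\B_\infty$ over the tempered parameters. So $h\B_\infty\gg1$ on some box, which we may choose to avoid the trivial twist. By the limit multiplicity theorem for $\Gamma_0(q)$, there are $\gg q$ even newforms of level $q$ with parameter in the box. For each of them the twist goes $\gg\log q$ times round a circle. The denominator in \eqref{factor} is $\ll q^\eps$ by \cite{Li}. Therefore $\E(f_K)\gg q^{-1-\eps}\|f_K\|^2$.

By Proposition~\ref{whole}, the error term for $g=1$ is thus $\gg N^{-1-\eps}$. This completes the proof of Theorem~\ref{ThmA}.

\section{Ramified local integrals}\label{local}
Let $\HH$ be a unitary representation of $B$. Write $\mathcal I(\HH,\nu)$ for the space of smooth $\phi:G\to\HH$ with $\phi(bg)=|b|^{\nu+\rho}\HH(b)\phi(g)$. For every allowed $\sigma$, the representation $\Ind\sigma$ embeds in such a space. For principal and complementary series, $\HH$ is a character. If $\sigma$ is square-integrable, it embeds isometrically in $L^2(Z_M\back M,\omega_\sigma)$, where $Z_M$ is the centre of $M$. We then take $\HH=L^2(Z_M\back(B\cap M),\omega_\sigma)$ and induce in stages. In all cases $|\Re\nu_i|\le7/32$.

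Put $\Phi_\nu(bk)=|b|^{\Re\nu+\rho}$ and $\Xi_\nu(g)=\int_\KK\Phi_\nu(kg)\,dk$. Identify $R$ with $\Q_q$. For $|z|=q^j\ge1$, Macdonald's formula gives $\Xi_\nu(z)\ll(1+j)^4|z|^{-2+7/32}$. Hence
\begin{equation}\label{tail}
\int_{|z|>X}\Xi_\nu(z)\,dz\ll(qX)^{-3/4}\qquad(X=1,q,q^2,\dots).
\end{equation}

\subsection{The pointwise bounds}
\begin{proof}[Proof of Proposition~\ref{point}]
Let $v\in\pi=\Ind\sigma$ be a smooth unit vector. Let $K'$ be $\KK$ in cases (a) and (b), and $\K(q^n)$ in case (c). Give $K'$ its probability measure, and define $\mm(y)$ as before with $K'$ in place of $\KK$. Put
\[
\Theta(g)=\int_{K'}\langle\pi(k^{-1}gk)v,v\rangle\,dk,\qquad\Theta_R(u)=\int_R\Theta(uz)\,dz .
\]
Matrix coefficients of $\pi$ are $O_v(\Xi_\nu)$, so the second integral converges by \eqref{tail}. The function $\Theta_R$ is positive definite on $U/R$.

On $N_{P_K}/R\simeq\Q_q^2$, the function $\Theta_R$ is the Fourier transform of a positive measure $\Lambda$ of total mass $\Theta_R(1)$. The group $K'$ contains the $\SL_2(\Z_q)$ of the Klingen Levi subgroup. So $\Lambda$ has a constant density $\varrho(y_1)$ on the set of vectors of norm $y_1$, and $\sum y_1^2\varrho(y_1)\le\frac43\Theta_R(1)$.

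Let $U'$ be a large compact open box in $U/R$. The integral $\int_{U'}\Theta_R\overline{\psi_\xi}$ is non-negative for every $\xi$. By \eqref{stable}, it equals $\mm(|\xi_1|,|\xi_2|)$ on any prescribed compact subset of $(\Q_q^\times)^2$, once $U'$ is large enough. By Fourier inversion, its integral over $\xi_2\in\Q_q$ is the average of the density of $\Lambda$ near $(\xi_1,0)$, which is $\varrho(|\xi_1|)$. Therefore
\begin{equation}\label{mirabolic}
\sum_{y_2}y_2\,\mm(y)\le2\varrho(y_1),\qquad\sum_yy_1^2y_2\,\mm(y)\le3\Theta_R(1).
\end{equation}

(a) For $z\in R$, the operator $\int_\KK\pi(k^{-1}zk)\,dk$ commutes with $\KK$. It is self-adjoint, because $z$ and $z^{-1}$ are conjugate under $\KK$. So its norm is the supremum of the moduli of its eigenvalues on the finite-dimensional $\KK$-isotypic spaces. Evaluate an eigenvector $\phi\in\mathcal I(\HH,\nu)$ at a point of $\KK$ where $\|\phi\|_\HH$ is largest. This bounds the eigenvalue by $\Xi_\nu(z)$, so $|\Theta(z)|\le\Xi_\nu(z)$. Hence $\Theta_R(1)\ll1$, and \eqref{mirabolic} gives (a).

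(b) We may assume that $v$ has level $q^m$. Let $E_X$ be the projection onto the vectors fixed by $\{z\in R:|z|\le X\}$. For $X\ge1$, Schur orthogonality and Lemma~\ref{quasi} give
\[
\int_{|z|\le X}\Theta(z)\,dz=X\int_\KK\|E_X\pi(k)v\|^2dk\le X\int_\KK\|E_1\pi(k)v\|^2dk\ll Xq^{-m/6}.
\]
Choose $X$ with $X\le q^{m/12}<qX$. Then \eqref{tail} gives $\Theta_R(1)\ll q^{-m/16}$, and (b) follows from \eqref{mirabolic}.

(c) The support has measure $\ll q^{-3n}$, so it suffices to prove $\mm(1,1)\ll q^n$. By \eqref{mirabolic}, $\mm(1,1)\ll\Lambda(|\xi_1|=1)$.

The root groups of $(2,0)$, $(1,-1)$ and $(0,-2)$ generate an abelian group. On it, $\Theta$ is the Fourier transform of a probability measure $\Lambda'$ in the dual coordinates $(T_0,T_1,T_2)$. We have
\[
\Lambda(|\xi_1|=1)=\lim_{X\to\infty}X\,\Lambda'(|T_0|\le X^{-1},\ |T_1|=1).
\]
The element with coordinate $x\in q^n\Z_q$ in the root group of $(-1,-1)$ lies in $K'$, so it preserves $\Lambda'$. With a suitable choice of signs it sends $(T_0,T_1)$ to $(\mathcal P(x),\mathcal P'(x))$, where $\mathcal P(x)=T_0+T_1x+T_2x^2$. If $|\mathcal P(x)|\le X^{-1}$ and $|\mathcal P'(x)|=1$, then $x$ is within $X^{-1}$ of a root of $\mathcal P$. Such $x$ form a proportion at most $2q^n/X$ of $q^n\Z_q$. Averaging over $x$ gives $\Lambda(|\xi_1|=1)\le2q^n$.
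\end{proof}

\subsection{A bound in a strip}
On a component, $\B_\sigma(f)$ extends to the Laurent polynomial
\[
\B(\nu)=\sum_\phi\langle W_{\phi,\nu},f\rangle\,\overline{\langle W_{\phi,-\overline\nu},f\rangle}.
\]
Here $\phi$ runs over an orthonormal basis of the compact model. The function $\B(\nu)$ is invariant under right translation of $f$. At complementary series it again equals $\B_\sigma(f)$, by the bilinear form of \eqref{stable}. Its degree grows with the depth of $f$, but the next bound does not.

\begin{lemma}\label{strip}
Let $f$ be high, of norm one. Then $\B(\nu)\ll1$ whenever $|\Re\nu_i|\le1/10$. On a principal series component the same holds when $\Re\nu=s\alpha_i$ with $|s|\le7/32$.
\end{lemma}
\begin{proof}
By Cauchy--Schwarz, it suffices to prove that $\sum_{y_1^jy_2\ge1}\mm_\phi(y)\ll1$ for unit vectors $\phi$ of the compact model. In each of the three ranges we are free to choose $j\in\{1,2\}$. In the estimates below we write $\nu$ for its real part, and we put $n_1=\max|\nu_i|$ and $n_2=|\nu_1|+|\nu_2|$. Define functions on $U/[U,U]=\Q_q^2$ by
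\[
\Psi_\nu(u)=\int_{[U,U]}\Phi_\nu(\JJ u'u)\,du',\qquad\phi^\flat(u)(k)=\int_{[U,U]}\phi(\JJ u'uk)\,du'.
\]
The second takes values in $L^2(\KK,\HH)$. By Minkowski's inequality, $\|\phi^\flat\|\le\Psi_\nu$.

\emph{The majorant.} For strictly dominant $\nu$, the Fourier transform $\widehat\Psi_\nu$ is a spherical Jacquet integral. By the Casselman--Shalika formula \cite{CS}, it is supported on $|\xi_i|\le1$. There it equals $|a|^\nu\prod_{\alpha>0}(1-q^{-1-\langle\nu,\alpha^\vee\rangle})$ times the Weyl character attached to $a$, where $\xi_i=\alpha_i(a)$. Consider the convex domain
\[
\mathcal D=\{2\nu_1-2n_1>-1,\ \ \nu_1+\nu_2-n_2>-1\}.
\]
It is stable under adding positive multiples of $\rho$, and it contains all three ranges. On $\mathcal D$ the Casselman--Shalika expression satisfies
\begin{equation}\label{CSbound}
|\widehat\Psi_\nu(\xi)|^2\ll_\eps|\xi_1|^{2\nu_1-2n_1-\eps}\,|\xi_2|^{\nu_1+\nu_2-n_2-\eps},
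\end{equation}
so it is square-integrable.

Now $\|\Psi_{\nu+x\rho}\|_2^2$ is a Dirichlet series in $x$ with non-negative coefficients. For large $x$ it is given by the Parseval identity, and by \eqref{CSbound} that expression continues holomorphically to a neighbourhood of $x\ge0$. Landau's lemma shows that $\Psi_\nu\in L^2$ for all $\nu\in\mathcal D$. By analytic continuation, the formula for $\widehat\Psi_\nu$ holds throughout $\mathcal D$. In particular $\phi^\flat$ is a holomorphic function of the parameter, with values in $L^2$.

\emph{The layers.} We claim that for almost all $\xi$, with $y_i=|\xi_i|$,
\begin{equation}\label{layer}
\mm_\phi(y)=|a|^{-2\nu}\,\|\widehat{\phi^\flat}(\xi)\|^2 .
\end{equation}
Both sides are real analytic in the parameter, so we may assume that the Jacquet integral converges. If $\HH$ is a character, \eqref{layer} is a change of variables. If $\sigma$ is square-integrable, integrate first over $N_P$, which produces a vector $v\in\sigma\subset\Ind_{B\cap M}^M\HH$. On $U\cap M$, the matrix coefficient of $v$ is the autocorrelation of the restriction $v^\flat$ of $v$ to the big cell. Its Fourier transform is therefore $\|\widehat{v^\flat}\|^2$, and \eqref{layer} follows from \eqref{stable} for $M$.

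The box $\{|\xi_i|\le y_i\}$ is a subgroup, so its indicator has a non-negative Fourier transform. Since $\|\phi^\flat\|\le\Psi_\nu$, it follows that
\[
\mm_\phi(y)\le\frac{4|a|^{-2\nu}}{y_1y_2}\int_{|\xi_i|\le y_i}\|\widehat{\phi^\flat}\|^2\le\frac{4|a|^{-2\nu}}{y_1y_2}\int_{|\xi_i|\le y_i}|\widehat\Psi_\nu|^2 .
\]
By \eqref{CSbound} this is $\ll g_1(y_1)g_2(y_2)$, where
\[
g_1(y)=\begin{cases}y^{-1-2\nu_1}&y\ge1,\\y^{-2n_1-\eps}&y\le1,\end{cases}
\qquad
g_2(y)=\begin{cases}y^{-1-\nu_1-\nu_2}&y\ge1,\\y^{-n_2-\eps}&y\le1.\end{cases}
\]
The sum over $y_1^jy_2\ge1$ is therefore bounded, uniformly in $q$, provided that
\[
j(1+\nu_1+\nu_2)>2n_1\qquad\text{and}\qquad1+2\nu_1>jn_2 .
\]
These inequalities hold with $j=1$ when $|\nu_i|\le1/10$ and when $\nu=(s,-s)$. They hold with $j=2$ when $\nu=(0,2s)$.
\end{proof}

\subsection{Conductors}
\begin{lemma}\label{count}
We have $\sum_{Q(\ms)=X}d(\ms)\ll_\eps X^{1+\eps}$. The components with $Q(\ms)=X$ that carry complementary series have $d(\ms)=1$, and there are $\ll X^{1/3}$ of them.
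\end{lemma}
\begin{proof}
There are at most $Y$ characters of $\Z_q^\times$ of conductor at most $Y$, and each has at most four square roots. There are $\ll X^\eps$ ways to factor $X$ into a bounded number of conductors. For $P=B$ the claim follows from $Q\ge\mc(\chi_1)\mc(\chi_2)$. For $P=P_S$ it follows from (F3), since $Q=\mc(\tau)\mc(\omega_\tau)$.

Let $P=P_K$. The twist class of $\tau$ and the restriction $\chi|_{\Z_q^\times}$ determine $\ms$ up to $O(1)$ choices. There are three cases.

Suppose that $\tau$ is a principal series and that $\vartheta$ is the quotient of its two characters. Then $Q=\mc(\chi)\mc(\chi\vartheta)\mc(\chi/\vartheta)$. On $\Z_q^\times$, any two of these three characters determine $(\chi,\vartheta)$ up to $O(1)$ choices. So the number of components is bounded by the product of the two smaller conductors. The largest conductor is at least $d=\mc(\vartheta)$.

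Suppose that $\tau$ is supercuspidal of minimal conductor $q^n$, attached to a character $\lambda$ of a quadratic extension $E$. Put $\vartheta=\lambda/\lambda^c$ and assume that $\vartheta^2$ is ramified. Then $\Ad\tau=\varepsilon_E\oplus\Ind\vartheta$. The character $\vartheta^2$ is the quotient of $\vartheta\cdot(\chi\circ\mathrm N_E)$ by its conjugate. Hence $\mc(\Ind\vartheta\otimes\chi)\ge\mc(\Ind\vartheta^2)\gg q^n$. In the last step equality holds for odd $q$, and for $q=2$ the exponents differ by $O(1)$. So $Q\gg q^n\mc(\chi\varepsilon_E)$, and (F2) gives the claim.

There remain $O(1)$ twist classes, all with $d\ll q$. They are the Steinberg class, the classes with $\vartheta^2$ unramified, and the primitive classes for $q=2$. For these $Q\gg q\,\mc(\chi)$, apart from $O(1)$ characters $\chi$ for which $Q\gg q$. This gives the claim again.

Finally, complementary series require $\tau$ to be the twist of an unramified representation by a character $\chi'$. Then $Q=\mc(\chi')^2\mc(\chi'^2)$ for $P_S$, and $Q=\mc(\chi)^3$ for $P_K$. The last assertion follows.
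\end{proof}

\subsection{Proof of Proposition~\ref{key}}
The bound $d\ll Q^2$ is contained in Lemma~\ref{count}. The Whittaker--Plancherel formula \cite[\S6.3]{SV}, \cite[\S2.14]{BP} reads
\begin{equation}\label{planch}
\|f\|^2=\int\B_\pi(f)\,d\mu_{\rm Pl}(\pi),
\end{equation}
where $\mu_{\rm Pl}$ is the Plancherel measure of $G$ with central character $\omega$. We use the formulae of Harish-Chandra \cite{Wa} and Shahidi \cite[Corollary~3.6]{Sh1}. They show that the density of $\mu_{\rm Pl}$ against the Haar probability measure of $\T$ is $\asymp d(\ms)|\gamma(0,r(\sigma))|^2$ on a square-integrable component. On a principal series component it is $\asymp\prod_{\alpha>0}|\gamma(0,\lambda\circ\alpha^\vee)|^2$.

For a tempered parameter $r$ we have $|\gamma(0,r)|^2\asymp\mc(r)|L(0,r)|^{-2}$. So in both cases the density is $\asymp d(\ms)Q(\ms)\Delta$. Here $\Delta$ is a product of at most four factors $|1-c\zeta|^2$, where $|c|\le1$ and $\zeta$ is a non-trivial character of $\T$ of bounded degree. Put $\overline\beta(\ms)=\int_\T\B\Delta$. The map from the union of the tori to the tempered dual has fibres of bounded size. So \eqref{planch} gives
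\begin{equation}\label{average}
\sum_{Q(\ms)=X}d(\ms)\overline\beta(\ms)\ll X^{-1}.
\end{equation}

Let $\beta_0(\ms)=\sup_\T\B$. We claim that $\beta_0\ll_\eps\overline\beta^{\,1-\eps}$. By Lemma~\ref{strip}, the Fourier coefficients of $\B$ decay exponentially, at a rate independent of $f$ and $q$. So $\B=\mathcal P+O(\overline\beta)$ for a trigonometric polynomial $\mathcal P$ of degree $n\ll\log(2+1/\overline\beta)$. By Bernstein's inequality, $|\mathcal P|\ge\frac12\sup|\mathcal P|$ on a box of side $\gg1/n$. The integral of $\Delta$ over this box is $\gg n^{-10}$. Hence $\sup|\mathcal P|\ll n^{10}\overline\beta$, which proves the claim.

H\"older's inequality, \eqref{average} and Lemma~\ref{count} now give
\begin{equation}\label{tempered}
\sum_{Q(\ms)=X}d(\ms)\beta_0(\ms)\ll\min(X^{1+\eps}\eta,\ X^{-1+3\eps}).
\end{equation}

It remains to treat the complementary series. Apply the three lines theorem to $s\mapsto\B(s\alpha_P)$ on $0\le\Re s\le7/32$. This function is bounded by $\beta_0$ on the left edge, and by Lemma~\ref{strip} it is $O(1)$ on the right edge. Since $7/64$ is the midpoint, $\beta\ll\beta_0^{1/2}$. By Cauchy--Schwarz, \eqref{tempered} and Lemma~\ref{count}, the components with $Q(\ms)=X$ that carry complementary series contribute
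\begin{equation}\label{nontempered}
\ll\min(X^{1/3}\eta,\ X^{-1/3+2\eps}).
\end{equation}

Multiply \eqref{tempered} and \eqref{nontempered} by $X^\eps$ and sum over $X=1,q,q^2,\dots$. We split the first sum at $X=\eta^{-1/2}$ and the second at $X=\eta^{-3/2}$. Both are $\ll\eta^{1/2-10\eps}$. \qed

\end{document}
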